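# A short proof of the functional large deviation principles for infinite moving averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Samorodnitsky proved functional large, moderate and huge deviation principles for light-tailed moving averages with short or long memory. We give one elementary proof for all eight of their scenarios, using no large deviation theorem. The lower bound comes from tilting at the maximizer of a finite-$n$ problem on a ball. Tightness comes from Jensen's and Doob's inequalities. For memory exponent $\alpha<1$, the proof also turns their non-matching bounds under a local exponential moment into a full principle in the uniform norm. Two assertions in the original statement are false, and we correct them.

## 1. The theorem

### Setting

Let $(Z_j)_{j\in\mathbb Z}$ be i.i.d. centered vectors in $\mathbb R^d$ with covariance $\Sigma$. Assume that $\Lambda(\lambda)=\log Ee^{\lambda\cdot Z_0}$ is finite near $0$. Put
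$$X_k=\sum_{i\in\mathbb Z}\phi_iZ_{k-i},\qquad Y_n(t)=\frac1{a_n}\sum_{k=1}^{[nt]}X_k,\quad 0\le t\le1 .$$
The coefficients satisfy one of two assumptions.

* **(S)** $\sum|\phi_i|<\infty$ and $\sum\phi_i=1$. In this case we set $\alpha=1$ and $\Psi_n=1$.
* **(R)** $\sum|\phi_i|=\infty$, $\phi_n/\psi(n)\to p\in[0,1]$ and $\phi_{-n}/\psi(n)\to q=1-p$, where $\psi$ is regularly varying with index $-\alpha$ and $\frac12<\alpha\le1$. We set $\Psi_n=\sum_{i=1}^n\psi(i)$.

Write $r_n=a_n/(n\Psi_n)$. There are four regimes, each with a speed $b_n$ and a convex function $\Gamma$.

| Regime | Assumption | $b_n$ | $\Gamma(\lambda)$ |
|---|---|---|---|
| 1 | $r_n=1$ | $n$ | $\Lambda(\lambda)$ |
| 2 | $r_n=1$, $\Lambda$ finite everywhere | $n$ | $\Lambda(\lambda)$ |
| 3 | $r_n\to0$, $nr_n^2\to\infty$ | $nr_n^2$ | $\frac12\lambda\cdot\Sigma\lambda$ |
| 4 | $r_n\to\infty$, $\Lambda$ balanced regularly varying | $n\tau(g_n)$ | $\Lambda^h(\lambda)$ |

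In regime 4, $\Lambda$ is finite, and $\Lambda(t\lambda_t)/\tau(t)\to\zeta(\lambda)$ as $t\to\infty$ whenever $\lambda_t\to\lambda$ on the unit sphere. Here $\zeta$ is bounded and $\tau$ is regularly varying with index $\beta>1$. Further,
$$g_n=\sup\{x:\tau(x)/x\le r_n\},\qquad \Lambda^h(\lambda)=\zeta(\lambda/|\lambda|)\,|\lambda|^\beta .$$
We understand $\zeta\not\equiv0$, since otherwise $\Lambda$ does not determine $\beta$. This is used only in Section 7. These are the scenarios S1–S4 and R1–R4 of [GS].

Let $D$ be the interior of $\{\Gamma<\infty\}$. Thus $D=\mathbb R^d$, except possibly in regime 1.

For bounded measurable $u:(0,1]\to\mathbb R^d$, extended by zero, define
$$Ku(x)=\begin{cases}\displaystyle(1-\alpha)\int_0^1u(t)\,|x+t|^{-\alpha}\big(p1_{\{x+t\ge0\}}+q1_{\{x+t<0\}}\big)\,dt,&\alpha<1,\\[2mm] u(-x),&\alpha=1,\end{cases}$$
$$K_nu(x)=\frac1{\Psi_n}\sum_{k=1}^n\phi_{k+[nx]}\,u(k/n),\qquad \Phi(u)=\int_{\mathbb R}\Gamma(Ku(x))\,dx .$$

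A *step function* is $u=\sum_{i=1}^k\lambda_i1_{(t_{i-1},t_i]}$ with $0=t_0<\dots<t_k\le1$. For such $u$, let $\langle u,f\rangle=\sum_i\lambda_i\cdot(f(t_i)-f(t_{i-1}))$.

All rate functions below are $+\infty$ if $f(0)\ne0$. Otherwise, put
$$I(f)=\sup_{u\text{ step}}\{\langle u,f\rangle-\Phi(u)\}.$$
Put $H(f)=\infty$ unless $f$ is absolutely continuous, in which case
$$H(f)=\sup_{u\in L^\infty}\Big\{\int_0^1u\cdot f'-\Phi(u)\Big\}\quad(\alpha<1),\qquad H(f)=\int_0^1\Gamma^*(f')\quad(\alpha=1).$$
Here $\Gamma^*$ is the Legendre transform. In regime 3 it is $\frac12x\cdot\Sigma^{-1}x$, read as $\infty$ off the range of $\Sigma$.

In regimes 1 and 2, define $G$ like $I$, but with the supremum restricted to the set $\Pi$ of step functions satisfying both of the following conditions.

* For some $N$, $\sup_{n\ge N,\,x\in\mathbb R}\Lambda(K_nu(x))<\infty$.
* If $\alpha<1$, each $(p\wedge q)\lambda_i$ lies in $D$. If $\alpha=1$, each $\lambda_i$ is a continuity point of the restriction of $\Lambda$ to $\{\Lambda<\infty\}$.

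Then $G$ and $H$ are the rate functions of [GS]. (The displayed definitions of $\Pi$ in [GS] have the index $j+[nt_i]$. This is a misprint for $j+[nt_{i-1}]$, which their proofs use.)

Let $BV_S$ be the space of functions of bounded variation with the uniform norm. Let $BV_L$ be the same space with the topology generated by the point evaluations and the $L^r$ seminorms, $1\le r<\infty$. Since $Y_n$ is a continuous function of $(X_1,\dots,X_n)$, it is Borel measurable in both.

The *upper bound with rate $J$* means that $\limsup b_n^{-1}\log P(Y_n\in F)\le-\inf_FJ$ for closed $F$. The *lower bound* means that $\liminf b_n^{-1}\log P(Y_n\in O)\ge-\inf_OJ$ for open $O$. Together they form the large deviation principle (LDP). A rate function is *good* if its level sets are compact.

**Theorem.** *Assume (S) or (R), and one of the four regimes. In regime 4 assume $\alpha\beta>1$, which is automatic if $\alpha=1$.*

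**(a)** *Suppose that $D=\mathbb R^d$ (as in regimes 2, 3 and 4) or that $\alpha<1$. Then $I=H$, and $Y_n$ satisfies the LDP in $BV_S$ with speed $b_n$ and good rate function $H$. In regime 2, also $G=H$.*

**(b)** *In regime 1, $G\le I\le H$, and $G$ and $I$ are good on $BV_L$. In $BV_L$, with speed $n$, $Y_n$ satisfies the upper bound with rate $G$ and the lower bound with rate $I$, hence also the lower bound with rate $H$.*

### Previous work

For summable coefficients, large deviations of the sample mean are due to Burton and Dehling [BD] and to Jiang, Rao and Wang [JRW]. See also Djellout and Guillin [DG]. Barbe and Broniatowski [BB] proved a functional LDP for a fractional ARIMA model in regime 2. Merlevède and Peligrad [MP] proved functional moderate deviation principles for triangular arrays, with applications to linear processes. Najim [N] and Vysotsky [V] treat random walks and weighted sums under a local exponential moment.

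The general result is that of Ghosh and Samorodnitsky [GS, Theorems 2.2 and 2.4], and theirs is the only proof of it that I know. It uses six limit computations, the Gärtner–Ellis and Dawson–Gärtner theorems, the inverse contraction principle, and exponential equivalence with a polygonal process. Regime 1 has a second proof. That proof needs a two-parameter truncation with recentering, two theorems of de Acosta, and a compactness criterion in $L^r$.

### What is new

**The proof.** None of the tools just listed is needed, and one argument covers all scenarios. The main simplification is Lemma 3, which requires neither steepness nor differentiability of $\Gamma$. The proof therefore covers non-differentiable $\Lambda^h$, where the Gärtner–Ellis theorem does not give the full lower bound. It also covers speeds $b_n=O(\log n)$, where the union bounds in [GS, Lemmas 3.1 and 3.2] lose a factor that is no longer negligible.

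**A stronger conclusion.** In scenario R1 with $\alpha<1$, part (a) gives matching bounds in the uniform norm. The bounds in [GS] have different rate functions and are in $BV_L$.

**Two corrections.** The Theorem contains every assertion of Theorems 2.2 and 2.4 of [GS] except two, which Section 7 disproves:

* the LDP in R4 when $\alpha\beta\le1$;
* the goodness of $H$ in regime 1 when $\alpha=1$ and $D\ne\mathbb R^d$. The lower bound with rate $H$ does hold there, by part (b).

### Tools

Besides textbook probability and compactness, we use three facts about regular variation [BGT, §1.5]. Let $h$ be regularly varying with index $\theta$.

* *Uniform convergence:* $h(tx)/h(t)\to x^\theta$ locally uniformly in $x\in(0,\infty)$.
* *Potter's bound:* for $\eta>0$ and all large $s,t$, we have $h(s)/h(t)\le2\max\{(s/t)^{\theta+\eta},(s/t)^{\theta-\eta}\}$.
* *Karamata's theorem:* under (R), $\Psi_n$ is regularly varying with index $1-\alpha$, and $n\psi(n)/\Psi_n\to1-\alpha$.

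Tilting and truncation are the classical ingredients of Cramér's theorem [DZ, §2.2]. The passage from finite-dimensional bounds to path space in Section 6 is also standard (compare [DZ, §4.2] and [A]), but we give it in full.

## 2. Scaling

Put
$$c_n=\frac{b_n}{nr_n},\qquad \Lambda_n(\lambda)=\frac n{b_n}\Lambda(c_n\lambda).$$
In every regime $b_n\to\infty$. For a step function $u$,
$$\langle u,Y_n\rangle=\frac1{nr_n}\sum_{j\in\mathbb Z}K_nu(j/n)\cdot Z_{-j},\tag{1}$$
and therefore
$$\Phi_n(u):=\frac1{b_n}\log Ee^{b_n\langle u,Y_n\rangle}=\int_{\mathbb R}\Lambda_n(K_nu(x))\,dx .\tag{2}$$
Here the moment generating function of the infinite series factorizes: Fatou's lemma gives one inequality, and Jensen's inequality applied to the centered remainder gives the other.

Formula (2) separates the noise from the coefficients, and we treat each once.

**Lemma 1 (noise).** *$\Lambda_n\to\Gamma$ uniformly on compact subsets of $D$. Under the assumptions of the Theorem there is also $\rho>1/\alpha$ such that, for every compact $B\subset D$ and all large $n$,*
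$$0\le\Lambda_n(\lambda)\le C_B|\lambda|^\rho\qquad(\lambda\in B).\tag{3}$$
*Consequently $\Gamma$ satisfies (3) too.*

*Proof.* Jensen's inequality gives $\Lambda\ge0$. In regimes 1 and 2, $\Lambda_n=\Lambda$. In regime 3, $\Lambda_n(\lambda)=r_n^{-2}\Lambda(r_n\lambda)$. In these three regimes, Taylor's formula at $0$ gives the claims with $\rho=2$.

In regime 4, $g_n\to\infty$, and uniform convergence for $\tau(x)/x$ gives $\tau(g_n)/g_n\sim r_n$. Hence $c_n\sim g_n$ and $b_n/n\sim\tau(c_n)$. Thus $\Lambda_n\to\Gamma$ pointwise, and by convexity locally uniformly.

Choose $1/\alpha<\rho<\min(\beta,2)$. It remains to check (3) for $|\lambda|\le1$. Fix a large $t_0$. If $c_n|\lambda|\ge t_0$, Potter's bound gives
$$\Lambda(c_n\lambda)\le C\tau(c_n|\lambda|)\le 2C\tau(c_n)|\lambda|^\rho .$$
If $c_n|\lambda|<t_0$, then $\Lambda(c_n\lambda)\le C(c_n|\lambda|)^\rho\le C\tau(c_n)|\lambda|^\rho$, using first $\rho<2$ and then $\rho<\beta$. ∎

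Under (R), Karamata's theorem and Potter's bound give, for any fixed $\sigma<\alpha$ and all large $m$,
$$\sum_{|i|\le m}|\phi_i|\le2\Psi_m,\qquad |\phi_i|\le C\,\frac{\Psi_m}m\,\Big|\frac im\Big|^{-\sigma}\quad(|i|\ge m).\tag{4}$$

**Lemma 2 (coefficients).** *Let $u$ be a step function.*

1. *$\|K_nu\|_\infty\le C\|u\|_\infty$ for $n\ge n_0$, where $C$ and $n_0$ do not depend on $u$.*
2. *For every $\rho>1/\alpha$, $\ \lim_{R\to\infty}\limsup_n\int_{|x|>R}|K_nu|^\rho=0$.*
3. *$K_nu\to Ku$ almost everywhere, and uniformly if $\alpha<1$.*

*Proof.* If $|x|\le2$, the indices $i=k+[nx]$ in $K_nu(x)$ satisfy $|i|\le3n$. If $|x|>2$, they satisfy $|i|\ge n|x|/2$. Under (R), (4) therefore gives
$$|K_nu(x)|\le C\|u\|_\infty(1+|x|)^{-\sigma}.\tag{5}$$
Taking $1/\rho<\sigma<\alpha$ proves parts 1 and 2. Under (S), part 1 is clear. Part 2 then follows from $\int_{|x|>2}|K_nu|\le\|u\|_\infty\sum_{|i|\ge n}|\phi_i|\to0$.

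For part 3 it suffices to take $u=\lambda1_{(s,t]}$. Define
$$F_n(y)=\frac1{\Psi_n}\sum_{0<i\le ny}\phi_i\quad(y\ge0),\qquad F_n(y)=-\frac1{\Psi_n}\sum_{ny<i\le0}\phi_i\quad(y<0).$$
With $x_n=[nx]/n$ we have $K_nu(x)=\lambda\{F_n(x_n+t)-F_n(x_n+s)\}$.

Locally uniformly off $0$, $F_n(y)$ tends to $py^{1-\alpha}$ for $y>0$ and to $-q|y|^{1-\alpha}$ for $y<0$. Under (S) this holds with $p=\sum_{i>0}\phi_i$ and $q=1-p$. This proves convergence almost everywhere.

Now let $\alpha<1$. By (4), $\limsup_n\sup_{|y|\le\delta}|F_n(y)|\le2\delta^{1-\alpha}$. So $F_n$ converges uniformly on bounded sets, to a continuous limit. Together with (5), this gives uniform convergence of $K_nu$. ∎

Let $\mathcal U$ be the set of step functions $u$ for which the values of $K_nu$, for all large $n$, lie in a single compact subset of $D$. Use bounded convergence on $|x|\le R$, and use (3) with Lemma 2(2) on $|x|>R$. This yields
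$$\Phi_n(u)\to\Phi(u)<\infty\qquad(u\in\mathcal U).\tag{6}$$
Directly from the definition of $K$, we also have, for all bounded $u$,
$$|Ku(x)|\le C\|u\|_\infty(1+|x|)^{-\alpha}.\tag{7}$$

## 3. The lower bound in finite dimensions

**Lemma 3.** *For every $f$, all $0<t_1<\dots<t_k\le1$ and every $\varepsilon>0$,*
$$\liminf_n\frac1{b_n}\log P\Big(\max_i|Y_n(t_i)-f(t_i)|\le\varepsilon\Big)\ge-I(f).$$

*Proof.* Assume $I(f)<\infty$. Identify step functions on this partition with vectors $u\in\mathbb R^{dk}$. Let $V_n$ and $y$ be the vectors of increments of $Y_n$ and $f$. It suffices to prove the bound for $P(|V_n-y|\le\varepsilon)$, for every $\varepsilon>0$.

By (1) and Lemma 2 with $\rho=2$, there are deterministic matrices $W_{nj}$ with
$$V_n=\sum_jW_{nj}Z_{-j},\qquad\sum_j\|W_{nj}\|^2=O\Big(\frac1{nr_n^2}\Big).\tag{8}$$

*Step 1: the variables used for tilting.* In regimes 3 and 4, let $\bar Z_j=Z_j$. In regimes 1 and 2, let
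$$\bar Z_j=\begin{cases}Z_j,&|Z_j|\le T_n,\\ E\big[Z_0\,\big|\,|Z_0|>T_n\big],&|Z_j|>T_n,\end{cases}$$
where $T_n\to\infty$ so slowly that $\|\bar Z_0\|_\infty=o(\log n)$. In all cases $E[Z_j\mid\bar Z_j]=\bar Z_j$. In particular, $\bar Z_j$ is centered. A bar will mark any object built from the $\bar Z_j$ in place of the $Z_j$.

We have $\bar\Lambda_n\ge0$, and $\liminf\bar\Lambda_n(\lambda_n)\ge\Gamma(\lambda)$ whenever $\lambda_n\to\lambda$. The latter is Fatou's lemma in regimes 1 and 2, and Lemma 1 in regimes 3 and 4. So (2), Lemma 2(3) and Fatou's lemma give, along any subsequence,
$$u_n\to u\quad\Longrightarrow\quad\liminf\bar\Phi_n(u_n)\ge\Phi(u).\tag{9}$$

*Step 2: the choice of tilt.* Fix $M>2I(f)/\varepsilon$. For large $n$, $\bar\Phi_n$ is finite on $\{|u|\le M+1\}$. Indeed, $c_nK_nu$ is square integrable, and its values lie in a ball on which $\bar\Lambda(\theta)\le C_n|\theta|^2$. Being a scaled log-moment generating function, $\bar\Phi_n$ is then convex and smooth on a neighborhood of $\{|u|\le M\}$.

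Let $u_n$ maximize $u\cdot y-\bar\Phi_n(u)$ over $|u|\le M$, and put
$$y_n=\nabla\bar\Phi_n(u_n),\qquad h_n=u_n\cdot y_n-\bar\Phi_n(u_n).$$
Convexity and $\bar\Phi_n(0)=0$ give $h_n\ge0$. The first-order condition at $u_n$ says that $u_n$ maximizes the linear function $u\cdot(y-y_n)$ on the ball. That is, $u_n\cdot(y-y_n)=M|y-y_n|$. Hence, by (9) and compactness of the ball,
$$h_n+M|y-y_n|=u_n\cdot y-\bar\Phi_n(u_n)\le I(f)+o(1).\tag{10}$$
Thus $\limsup h_n\le I(f)$, and $|y-y_n|\le\varepsilon/2$ for large $n$.

*Step 3: concentration under the tilt.* Let $Q=Q_n$ have density $\exp\{b_n(u_n\cdot\bar V_n-\bar\Phi_n(u_n))\}$ with respect to $P$. Then $E_Q\bar V_n=y_n$.

Under $Q$ the $Z_{-j}$ remain independent. With $\theta_j=c_nK_nu_n(j/n)$, the law of $Z_{-j}$ is reweighted by
$$\exp\{\theta_j\cdot\bar Z_{-j}-\bar\Lambda(\theta_j)\}\le\exp\{Cc_n|\bar Z_{-j}|\}.$$
This weight is a function of $\bar Z_{-j}$, so $E_Q[Z_{-j}\mid\bar Z_{-j}]=\bar Z_{-j}$ still holds. The bound on the weight gives
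$$\sup_jE_Q|Z_j|^2=o(nr_n^2),\tag{11}$$
as follows.

* In regimes 1 and 2, the weight is at most $n^{o(1)}$, and $r_n=1$.
* In regime 3, $c_n\to0$. So the left side of (11) is bounded, while $nr_n^2\to\infty$.
* In regime 4, use $e^{a|z|}\le\sum_{l,\pm}e^{\pm a\sqrt d\,z_l}$, the convergence of $\Lambda_n$, and $b_n/n=c_nr_n\to\infty$. They give $E_Qe^{c_n|Z_j|}\le Ee^{(C+1)c_n|Z_0|}\le e^{C'c_nr_n}$. Hence $Q(|Z_j|>C'r_n+x)\le e^{-c_nx}$, and the left side of (11) is $O(r_n^2)$.

By (8) and (11), under $Q$ both $V_n$ and $\bar V_n$ have mean $y_n$ and variance $o(1)$. Fix $0<\eta<\varepsilon/2$. By Chebyshev's inequality, the event
$$A_n=\{|V_n-y_n|\le\eta,\ |\bar V_n-y_n|\le\eta\}$$
has $Q(A_n)\ge\frac12$ for large $n$. On $A_n$ the density $dQ/dP$ is at most $e^{b_n(h_n+M\eta)}$. Therefore
$$P(|V_n-y|\le\varepsilon)\ge P(A_n)\ge\tfrac12e^{-b_n(h_n+M\eta)} .$$
Let $n\to\infty$ and then $\eta\to0$. ∎

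## 4. Tightness

Write $\omega(f,\delta)=\sup_{|s-t|\le\delta}|f(s)-f(t)|$, and let $\operatorname{TV}(f)$ be the total variation of $f$.

**Lemma 4.** *In case (a) of the Theorem, for every $\varepsilon>0$,*
$$\lim_{\delta\to0}\limsup_n b_n^{-1}\log P(\omega(Y_n,\delta)>\varepsilon)=-\infty .$$
*In case (b),*
$$\lim_{M\to\infty}\limsup_n n^{-1}\log P(\operatorname{TV}(Y_n)>M)=-\infty .$$

*Proof.* Working with one coordinate at a time, we may assume $d=1$. Let $0<\delta\le1$ and $m=\lceil n\delta\rceil$. Write $X=(X_1,\dots,X_m)$ and $Z=(Z_1,\dots,Z_m)$. Let $N$ be either of the norms
$$N_*(x)=\max_{k\le m}|x_1+\dots+x_k|,\qquad N_1(x)=\sum_{k\le m}|x_k| .$$

Under (R), call an index $i$ *near* if $|i|\le m$ and *far* otherwise. Under (S), call every index near. Split $X_k=X_k'+X_k''$ into the sums of $\phi_iZ_{k-i}$ over near and far $i$. Put $A=\sum_{\text{near}}|\phi_i|$, so that $A\le C\Psi_m$.

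By the triangle inequality, $N(X')$ is at most a convex combination of variables distributed as $AN(Z)$, with weights $|\phi_i|/A$. Also $N(X'')\le\sum_{k\le m}|X_k''|$, which is an average of variables distributed as $m|X_0''|$. Jensen's inequality therefore gives, for $s>0$,
$$Ee^{sN(X)/2}\le Ee^{sAN(Z)}+Ee^{sm|X_0''|}.\tag{12}$$

Take $s=tb_n/a_n=tc_n/\Psi_n$ with $t>0$. Fix $\sigma\in(1/\rho,\alpha)$, with $\rho$ from Lemma 1. We have $\Psi_m/\Psi_n\to\delta^{1-\alpha}$, so (4) gives, for large $n$,
$$sA\le c_nw,\qquad sm|\phi_i|\le c_nw\,|i/m|^{-\sigma}\quad(i\text{ far}),\qquad\text{where } w=Ct\delta^{1-\alpha}.$$
Here $C$ does not depend on $t$ or $\delta$.

Suppose that $[-w,w]$ lies in a compact set $B\subset D$. Since $\sum_{|i|>m}|i/m|^{-\sigma\rho}=O(m)$, (3) gives
$$Ee^{sm|X_0''|}\le2\exp(C_B'w^\rho\delta\, b_n).\tag{13}$$

*Case (a).* Apply Doob's $L^2$ inequality to the submartingale $\exp(c_nw|Z_1+\dots+Z_k|/2)$, and then apply (3):
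$$Ee^{c_nwN_*(Z)}\le4Ee^{c_nw|Z_1+\dots+Z_m|}\le8\exp(C_B'w^\rho\delta\, b_n).$$
With (12), (13) and Markov's inequality, this gives
$$\limsup_n b_n^{-1}\log P(N_*(X)>\varepsilon a_n/3)\le-t\varepsilon/6+C_B'w^\rho\delta .$$
Cutting time into blocks of length $m$ and using stationarity,
$$P(\omega(Y_n,\delta)>\varepsilon)\le(1+1/\delta)\,P(N_*(X)>\varepsilon a_n/3).$$
For fixed $t$, one set $B$ serves for all small $\delta$: either $D$ is the whole space, or $\alpha<1$ and $w\to0$. Let $\delta\to0$ and then $t\to\infty$.

*Case (b).* Take $\delta=1$ and $N=N_1$. Take $t$ so small that $[-w,w]\subset D$. Here $c_n=1$ and $Ee^{wN_1(Z)}=(Ee^{w|Z_0|})^n$. So (12) and (13) give $Ee^{nt\operatorname{TV}(Y_n)/2}\le e^{Cn}$ for large $n$. Apply Markov's inequality. ∎

## 5. The rate function

**Lemma 5.** *Always $I\le H$. In case (a), $I=H$.*

*Proof.* For absolutely continuous $f$ we have $\langle u,f\rangle=\int u\cdot f'$. This gives $I\le H$, using $u\cdot f'-\Gamma(u)\le\Gamma^*(f')$ when $\alpha=1$.

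In case (a) we claim that
$$\sup_l\|v_l\|_\infty<\infty\ \text{ and }\ \|v_l\|_1\to0\quad\Longrightarrow\quad\Phi(v_l)\to0.\tag{14}$$
Indeed, $Kv_l\to0$ in measure, and uniformly if $\alpha<1$. So in case (a) the values of $Kv_l$ eventually lie in one compact subset of $D$. Then (3), (7) and dominated convergence give (14).

Let $I(f)<\infty$. Given finitely many disjoint intervals $(s_i,t_i]$, let $v$ vanish off them. On each of them, let $v$ be a vector of length $M$ in the direction of $f(t_i)-f(s_i)$. Then
$$M\sum_i|f(t_i)-f(s_i)|\le I(f)+\Phi(v).$$
By (14), $\Phi(v)\to0$ as the total length of the intervals tends to $0$. Since $M$ is arbitrary, $f$ is absolutely continuous.

Next let $u\in L^\infty$. Choose uniformly bounded step functions $u_l\to u$ a.e. For $0<s<1$, convexity and (14) give
$$\Phi(su_l)\le s\Phi(u)+(1-s)\,\Phi\Big(\frac s{1-s}(u_l-u)\Big)=s\Phi(u)+o(1).$$
Test $I(f)$ with $su_l$, and let $l\to\infty$ and then $s\to1$. We get
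$$I(f)\ge\int u\cdot f'-\Phi(u)\qquad(u\in L^\infty).$$
For $\alpha<1$ this says $I\ge H$.

For $\alpha=1$, $\Gamma$ is finite and continuous. Take a dense sequence $\lambda_0=0,\lambda_1,\dots$ in $\mathbb R^d$. Let $u^{(l)}(t)$ be the first maximizer of $\lambda\cdot f'(t)-\Gamma(\lambda)$ among $\lambda_0,\dots,\lambda_l$. By monotone convergence, $\int u^{(l)}\cdot f'-\Phi(u^{(l)})\uparrow\int\Gamma^*(f')$. ∎

## 6. Proof of the Theorem

We may restrict attention to paths vanishing at $0$. In case (a), let $\mathcal E$ be the space of bounded such paths, with the uniform norm. In case (b), let $\mathcal E$ be the space of such paths in $BV_L$. It suffices to work in $\mathcal E$, because $Y_n\in BV$ and, in case (a), $I=H=\infty$ off $BV$ by Lemma 5.

**Compact sets.** For each $R>0$ there is a compact $\mathcal K\subset\mathcal E$ such that
$$\limsup_n b_n^{-1}\log P(Y_n\notin U)\le-R\quad\text{for every open }U\supset\mathcal K.\tag{15}$$

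In case (a), use Lemma 4 to choose $\delta_l>0$ such that each set $A_l=\{f:\omega(f,\delta_l)\le1/l\}$ satisfies $\limsup b_n^{-1}\log P(Y_n\notin A_l)\le-R$. Put $\mathcal K=\bigcap_lA_l$. By the Arzelà–Ascoli diagonal argument, any sequence $f_l\in A_1\cap\dots\cap A_l$ has a subsequence converging uniformly to a point of $\mathcal K$. So $\mathcal K$ is compact, and every open $U\supset\mathcal K$ contains a finite intersection of the $A_l$. This gives (15).

In case (b), take $\mathcal K=\{\operatorname{TV}\le M\}$ with $M$ large. Then (15) holds by Lemma 4. By Tychonoff's theorem, $\mathcal K$ is compact for pointwise convergence. For $f,g\in\mathcal K$ and every $k$,
$$\|f-g\|_\infty\le2M,\qquad\|f-g\|_1\le\max_{i\le k}|(f-g)(i/k)|+2M/k .$$
So on $\mathcal K$ the pointwise topology coincides with that of $BV_L$.

**Lower bound, and goodness of $I$.** Let $O$ be open and let $f\notin\mathcal K\setminus O$. The closed cylinders
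$$\mathcal C=\{g:\max_i|g(t_i)-f(t_i)|\le\varepsilon\}$$
form a downward directed family with intersection $\{f\}$. So one of them misses the compact set $\mathcal K\setminus O$. For this cylinder, $U=O\cup\mathcal C^c$ is open and contains $\mathcal K$, and
$$P(Y_n\in\mathcal C)\le P(Y_n\in O)+P(Y_n\notin U).$$
Lemma 3 and (15) now give
$$-I(f)\le\max\Big\{\liminf_n b_n^{-1}\log P(Y_n\in O),\,-R\Big\}.$$
Taking $f\in O$ and $R>I(f)$ proves the lower bound. Taking $O=\emptyset$ shows that $\{I<R\}\subset\mathcal K$. Also $I$ is lower semicontinuous, being a supremum of continuous functions. Hence $I$ is good.

**Upper bound.** Put $J(f)=\sup_{u\in\mathcal U}\{\langle u,f\rangle-\Phi(u)\}$. Let $F$ be closed and let $r<\inf_FJ$. The open half-spaces
$$\{g:\langle u,g\rangle-\Phi(u)>r\},\qquad u\in\mathcal U,$$
cover $F$. By (6) and Markov's inequality, each contains $Y_n$ with probability at most $e^{-b_n(r+o(1))}$. Finitely many of them, together with $F^c$, cover $\mathcal K$. Applying (15) to this union gives
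$$\limsup_n b_n^{-1}\log P(Y_n\in F)\le-\min(r,R).$$
So the upper bound holds with rate $J$.

It remains to compare $J$ with $I$ and $G$. For $0<s<1$, convexity gives $s\overline D\subset D$ and $\Phi(su)\le s\Phi(u)$. Therefore
$$su\in\mathcal U\text{ for all }0<s<1\quad\Longrightarrow\quad J(f)\ge\langle u,f\rangle-\Phi(u).$$
We apply this in three situations.

* If $D=\mathbb R^d$, every step function lies in $\mathcal U$ by Lemma 2(1). So $J=I$.
* If $\alpha<1$ and $\Phi(u)<\infty$, the bounded continuous function $Ku$ takes its values in $\overline D$. Since $K_nu\to Ku$ uniformly, $su\in\mathcal U$. So again $J=I$.
* In regime 1, if $u\in\Pi$, then for large $n$ the functions $K_nu$ are uniformly bounded with values in $\overline D$. So $su\in\mathcal U$, and $J\ge G$.

This proves both upper bounds.

**Properties of $G$.** Clearly $G\le I$, and $G$ is lower semicontinuous. In regime 2, $\Pi$ contains every step function, so $G=I=H$.

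In regime 1, Lemma 2(1), (3) and (7) provide $\delta>0$ such that every step function with $\|u\|_\infty\le\delta$ lies in $\Pi$ and has $\Phi(u)\le1$. Hence $G\ge0$ and $G(f)\ge\delta\operatorname{TV}(f)-1$. The level sets of $G$ are thus closed subsets of the compact sets $\{\operatorname{TV}\le M\}$, so $G$ is good. ∎

## 7. The two corrections are necessary

This section is not needed for the proof of the Theorem.

**Proposition.**

1. *In scenario R4 with $\alpha\beta\le1$, $H$ is not good on $BV_S$, and the upper bound with rate $H$ fails.*
2. *In regime 1 with $\alpha=1$ and $D\neq\mathbb R^d$, $H$ is not lower semicontinuous on $BV_L$.*

The first situation does occur. Take $d=1$, $\alpha=2/3$, and $Z_0$ with density proportional to $e^{-z^4}$. Laplace's method gives $\beta=4/3$.

*Proof.* 1. The set $\{\Gamma=0\}$ is a closed convex cone different from $\mathbb R^d$. So there is $v\ne0$ with $v\cdot\lambda\le0$ on it. For bounded $u$,
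$$|x|^{\alpha}Ku(x)\to(1-\alpha)\,p\int u\quad\text{as }x\to+\infty,$$
and the same holds with $q$ in place of $p$ as $x\to-\infty$. The function $\Gamma$ is continuous and $\beta$-homogeneous, and $\alpha\beta\le1$. Hence $\Phi(u)<\infty$ forces $\Gamma(\int u)=0$, and so $v\cdot\int u\le0$. It follows that $H$ vanishes at all the paths $t\mapsto ctv$ with $c>0$. Thus $H$ is not good.

The proofs of Lemma 3 and of $I\le H$ did not use $\alpha\beta>1$. Applied to these paths, they give $P(|Y_n(1)|\ge M)=e^{-o(b_n)}$ for every $M$. The same then holds with $M$ replaced by some sequence $1\le M_n\to\infty$.

Let $\mathcal A_n$ be the closed set of paths $f$ that vanish at $0$, are constant on each interval $[k/n,(k+1)/n)$, and satisfy $|f(1)|\ge M_n$. A bounded set meets only finitely many $\mathcal A_n$, so $F=\bigcup_n\mathcal A_n$ is closed. Every path in $F$ is discontinuous, so $\inf_FH=\infty$. Yet $b_n^{-1}\log P(Y_n\in F)\to0$.

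2. The convex set $\{\Lambda<\infty\}$ lies in a half-space $\{\lambda\cdot v\le C\}$ with $v\ne0$. Hence $\Lambda^*(lv)\le Cl$ for $l\ge1$. The paths $f_l(t)=\min(lt,1)\,v$ therefore have $H(f_l)\le C$. They converge in $BV_L$ to $v1_{(0,1]}$, where $H=\infty$. ∎
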